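\documentclass[fleqn,usenatbib,onecolumn]{mnras}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}

\title[Four-body outcomes from phase-space flux]{The chaotic four-body problem in Newtonian gravity: outcome distributions and branching ratios from phase-space flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive a statistical solution of the chaotic four-body problem that conserves both energy and angular momentum. The best existing analytic description uses a power-law ansatz for each outcome, with a fitted index, and does not predict how often each outcome occurs. We instead compute the outgoing phase-space flux, assuming ergodicity, sequential escape and a sharp criterion for strong interaction. One formula then gives the joint distribution of energies, eccentricities and mutual inclination for the 2+2, 3+1 and 2+1+1 outcomes, with a common normalization, for general masses and any total angular momentum. It is elementary for the first two outcomes. For the third it contains one three-body function, which we reduce to quadratures. For equal masses, averaged over angular momentum, the branching ratios are 0.815 (2+1+1), 0.105 (3+1) and 0.079 (2+2), close to those of published experiments. The same average reproduces the previously fitted escape-energy law to within 0.01 in cumulative probability. We also find that wide 2+2 binaries follow $\dd N/\dd a\propto a^{-2}$ and are very eccentric, and that stable triples formed at low angular momentum favour retrograde orbits. At non-zero total angular momentum the hard tail of the 2+1+1 binary, where it exists, is a pure power law whose index does not depend on that angular momentum.
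\end{abstract}

\section{Introduction}

Chaos makes a single few-body encounter unpredictable, but it can make an ensemble of encounters simple. For three bodies, this idea goes back to \citet{Heggie75} and \citet{Monaghan76a,Monaghan76b}; see \citet{VK06} for a review. Closed-form outcome distributions that conserve angular momentum were obtained by \citet{SL19} and \citet{GP21}. \citet{Kol21} recast the theory in terms of the flux of phase-space volume, and \citet{Meylakh26} have recently studied the statistics of intermediate states.

Much less is known for four bodies, although binary-binary encounters heat star clusters, destroy binaries and create stable triples. Early work includes \citet{Nash80} and the experiments and semi-analytic fits of \citet{Mikkola83,Mikkola84}. \citet[hereafter L16]{L16} measured the outcome fractions for identical particles and adapted Monaghan's formalism to the escape velocities. \citet{Ibragimov18} related the fractions to measured decay times.

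The most complete analytic treatment that we know of is that of \citet[hereafter BLS23]{BLS23}. They model each outcome as a variant of three-body decay and obtain power-law energy distributions, whose index $n=4.5$ is chosen to match simulations. Angular momentum conservation is not imposed on these distributions. BLS23 leave two tasks open: a derivation that includes angular momentum, and a calculation of the branching ratios. This paper carries out both.

Two obstacles prevent a direct transfer of the three-body solutions. First, a four-body system can leave behind an arbitrarily wide bound orbit, and the phase-space volume of such orbits diverges. Second, the dominant outcome passes through an unstable triple, which has no fixed orbital elements. We deal with both by weighting each final state by the \emph{time} for which its fragments are compact. The flux method is due to \citet{Kol21}. Treating a decay as a cascade of two-fragment steps is familiar from nuclear and chemical physics \citep{HF52,PL65}.

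In \S\ref{sec:setup} we state our assumptions and derive the general distribution. We apply it to the three outcomes in \S\S\ref{sec:22}, \ref{sec:31} and \ref{sec:211}, and obtain the branching ratios in \S\ref{sec:br}. We compare with published experiments in \S\ref{sec:res}, discuss limitations in \S\ref{sec:disc} and summarize in \S\ref{sec:conc}.

\section{Statistical Mechanics of Four-Body Decay}
\label{sec:setup}

Consider four point masses $m_{\rm a},\dots,m_{\rm d}$, with energy $E_0<0$ and angular momentum $\vec L_0$ in the centre-of-mass frame. For a Kepler orbit $j$ between masses $m$ and $m'$, we write $\mu_j=mm'/(m+m')$ and $\kappa_j=Gmm'$. Its energy, angular momentum and pericentre are $E_j$, $\vec L_j$ and $q_j$. If it is bound, it has elements $a_j$ and $e_j$, period $P_j$, and circular angular momentum $\Lambda_j=(\mu_j\kappa_ja_j)^{1/2}$. We write $\Theta$ for the step function and $y_+=\max(y,0)$.

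When the system splits into two fragments, the label ${\rm s}$ refers to their relative orbit. The fragments have total internal energy $-X$ and total internal angular momentum $\vec J$, so
\begin{equation}
E_{\rm s}=X-|E_0|>0,\qquad \vec L_{\rm s}=\vec L_0-\vec J .
\end{equation}
We define the size $s$ of a fragment and the interaction radius $R$ by
\begin{equation}
s^2=\frac{\sum m_im_jr_{ij}^2}{\sum m_im_j}\quad\text{(pairs in the fragment)},\qquad
R=\frac{\alpha G}{2X}\sum m_im_j\quad\text{(all six pairs)}.
\label{eq:R}
\end{equation}
A single star has $s=0$. We call a fragment \emph{compact} while $s<R$.

\subsection{Assumptions}
\label{sec:ass}

\begin{enumerate}
\item \emph{Ergodicity.} The probability of an outgoing state is proportional to its phase-space flux, provided that its time reverse is absorbed into the chaotic region \citep{Kol21}.
\item \emph{Sequential escape.} The chaotic phase ends in two binaries, or in a single star and a triple. The fragments then attract each other as point masses. As in BLS23, simultaneous break-up into three fragments is neglected.
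\item \emph{Absorption.} Two incoming fragments are absorbed if $q_{\rm s}<R$ and both are compact at pericentre, as computed from the unperturbed motion.
\item \emph{Fate of the triple.} A triple is \emph{regular} if it consists of a binary (orbit 1) and a third star (orbit 2) with $q_2>\eta a_1$. We treat it as two Kepler orbits, to leading order in $r_1/r_2$. It is stable if $E_2<0$. If $E_2>0$ it is a binary and a passing star, which (ii) excludes. All other triples are \emph{chaotic}. They decay according to the three-body flux theory, with absorption for $q_2<\eta a_1$.
\end{enumerate}

These are physical hypotheses of the kind used in three-body theories, and our results are conditional on them. There are two constants, $\alpha$ and $\eta$. Our fiducial choice is $\alpha=1$, for which $R$ is the harmonic mean separation in a virialized quadruple of binding energy $X$. The same rule for three equal masses gives a radius $3Gm^2/(2|E_1|)=3a_1$, so we take $\eta=3$ for equal masses.

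\subsection{The outgoing flux}

A Kepler orbit, bound or not, has three canonical pairs: energy and time $t$ since pericentre, $L$ and the argument of pericentre $\omega$, and $L_z$ and the node $\Omega$. Since $\dd^3L=L\,\dd L\,\dd L_z\,\dd\Omega$,
\begin{equation}
\dd^3r\,\dd^3p=\dd E\,\dd t\,\dd\omega\,\frac{\dd^3L}{L}.
\label{eq:kep}
\end{equation}
Let $\dd\Gamma$ be the Liouville measure on the twelve-dimensional internal phase space of the fragments. The flux is the microcanonical measure per unit $t_{\rm s}$. The internal motion preserves $\dd\Gamma$, $X$ and $\vec J$, so we may count the flux at $t_{\rm s}=0$:
\begin{equation}
\dd F=\chi\,\Theta(R-q_{\rm s})\,\delta(E_{\rm s}-X-E_0)\,\delta^3(\vec L_{\rm s}+\vec J-\vec L_0)\,\dd\Gamma\,\dd E_{\rm s}\,\dd\omega_{\rm s}\frac{\dd^3L_{\rm s}}{L_{\rm s}} .
\end{equation}
Here $\chi=1$ if both fragments are compact, and $\chi=0$ otherwise. The condition $q_{\rm s}<R$ is equivalent to $L_{\rm s}<\lambda$, where
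\begin{equation}
\lambda^2(X)=2\mu_{\rm s}R\left[\kappa_{\rm s}+R\,(X-|E_0|)\right].
\label{eq:lam}
\end{equation}

Integrating over the relative orbit leaves $2\pi\chi\,\Theta(\lambda-L_{\rm s})L_{\rm s}^{-1}\dd\Gamma$, with $L_{\rm s}=|\vec L_0-\vec J|$. Both $\chi$ and $\dd\Gamma$ are invariant under rotations, so for rotationally invariant quantities we can average over the direction of $\vec J$. This average has weight $L_{\rm s}\dd L_{\rm s}/(2L_0J)$ on $|L_0-J|<L_{\rm s}<L_0+J$. Hence, for $X>|E_0|$,
\begin{equation}
\dd F=2\pi\,k(J)\,\chi\,\dd\Gamma,\qquad
k(J)=\frac{\left[\min(\lambda,L_0+J)-|L_0-J|\right]_+}{2L_0J}.
\label{eq:flux}
\end{equation}
At $L_0=0$, $k=\Theta(\lambda-J)/J$. All dependence on $L_0$ is contained in $k$, which satisfies
\begin{equation}
k\le\frac{1}{\max(L_0,J)},\ \text{ with equality if } L_0+J\le\lambda,
\qquad\qquad \int k\,\dd^3L_0=2\pi\lambda^2 .
\label{eq:kprop}
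\end{equation}

Now suppose that the internal motion consists of two Kepler orbits with mutual inclination $i$. Then
\begin{equation}
J^2=L_1^2+L_2^2+2L_1L_2\cos i,\qquad L_1L_2\,\dd\cos i=J\,\dd J .
\label{eq:J}
\end{equation}
Apply Eq.~\ref{eq:kep} to each orbit. The two pericentre arguments give $(2\pi)^2$, and the overall orientation gives $8\pi^2$. Writing $\int\chi\,\dd t_1\dd t_2=T_1T_2$, we obtain our main result:
\begin{equation}
\boxed{\;\dd F=64\pi^5\,k(J)\,T_1T_2\,L_1L_2\;\dd E_1\,\dd E_2\,\dd L_1\,\dd L_2\,\dd\cos i\;}
\label{eq:main}
\end{equation}
Here $X=-E_1-E_2>|E_0|$. The probability is $\dd F/F_{\rm tot}$, where $F_{\rm tot}$ is summed over all outcomes and all assignments of the stars. The next three sections give $T_1$, $T_2$ and the domain for each outcome.

\subsection{The energy of escape}
\label{sec:esc}

Our criteria are invariant under the scaling $r\propto X^{-1}$, $p\propto X^{1/2}$. The compact internal volume per unit $X$ of an outcome $c$ is therefore $V_cX^{-4}$, with $V_c$ constant, and the distribution of $\hat J=JX^{1/2}$ within that volume does not depend on $X$. Thus
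\begin{equation}
\frac{\dd F_c}{\dd X}=2\pi V_c\,X^{-4}\left\langle k\big(\hat JX^{-1/2}\big)\right\rangle_c .
\label{eq:FX}
\end{equation}
This also gives the speed $v_{\rm e}$ of a fragment of mass $m_{\rm e}$, through $X-|E_0|=\frac12m_{\rm e}Mv_{\rm e}^2/(M-m_{\rm e})$, where $M$ is the total mass.

As long as $L_0+J\le\lambda$ for all states, Eq.~\ref{eq:kprop} shows that the logarithmic slope of Eq.~\ref{eq:FX} lies between $-7/2$ and $-4$. It equals $-7/2$ at $L_0=0$. Both $\lambda$ and $J$ are bounded by constants times $X^{-1/2}$. For a bound orbit this follows from $L_j^2\le2\mu_j\kappa_jq_j$, and for a chaotic triple from \S\ref{sec:211}. Since $k=0$ when $L_0>\lambda+J$, the distribution ends at a finite $X$ whenever $L_0>0$.

We also use the \emph{averaged ensemble}, in which the flux is integrated over $\vec L_0$. This is the ensemble relevant to theories that ignore angular momentum. Let $z=|E_0|/X$, and let $\gamma=RX/\kappa_{\rm s}$, which is a constant. Eqs~\ref{eq:lam} and \ref{eq:kprop} give
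\begin{equation}
\dd\bar F_c=8\pi^2\mu_{\rm s}\kappa_{\rm s}\,(RX)\,|E_0|^{-4}\,V_c\;z^3\left[1+\gamma(1-z)\right]\dd z,\qquad 0<z<1 .
\label{eq:avg}
\end{equation}

\section{The 2+2 Outcome}
\label{sec:22}

Here orbits 1 and 2 are the two binaries, and $T_j$ is the time per period during which $r_j<R$. By Kepler's equation, $T_j=T(a_j,e_j;R)$, where
\begin{equation}
T(a,e;R)=
\begin{cases}
P, & a(1+e)\le R,\\
(P/\pi)(\psi-e\sin\psi),\quad e\cos\psi=1-R/a, & a(1-e)<R<a(1+e),\\
0, & R\le a(1-e).
\end{cases}
\label{eq:T}
\end{equation}
Since $|L_j\dd L_j|=\Lambda_j^2e_j\dd e_j$, the joint distribution is
\begin{equation}
\dd F_{2+2}=64\pi^5\,k(J)\,\dd\cos i\prod_{j=1,2}T(a_j,e_j;R)\,\Lambda_j^2\,e_j\,\dd e_j\,\dd E_j ,
\label{eq:22}
\end{equation}
on the domain $E_1,E_2<0$, $E_1+E_2<E_0$. Unlike the derivation of BLS23, this one does not require the two semi-major axes to be very different.

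\subsection{Eccentricities}

Let $K=\frac12\int k\,\dd\cos i$, and suppose that $L_0+L_1+L_2\le\lambda$. Eqs~\ref{eq:kprop} and \ref{eq:J} give
\begin{equation}
K=\frac{1}{2L_1L_2}\int_{|L_1-L_2|}^{L_1+L_2}\frac{J\,\dd J}{\max(L_0,J)}=
\begin{cases}
\dfrac{2(L_0L_1+L_1L_2+L_2L_0)-L_0^2-L_1^2-L_2^2}{4L_0L_1L_2}, & \text{if $L_0,L_1,L_2$ form a triangle},\\[2ex]
1/\max(L_0,L_1,L_2), & \text{otherwise}.
\end{cases}
\label{eq:K}
\end{equation}

Fix the energies, with $a_1,a_2\le R/2$. Then $T_j=P_j$, and the eccentricities have density proportional to $e_1e_2K$. If $\Lambda_1+\Lambda_2\le L_0\le\lambda-\Lambda_1-\Lambda_2$, then $k=1/L_0$. The eccentricities are then independent and exactly thermal, and the inclination is isotropic. The same holds in the averaged ensemble.

At $L_0=0$ the weight $1/\max(L_1,L_2)$ favours high eccentricity. For $\Lambda_1=\Lambda_2\le\lambda/2$, integrating over one binary gives
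\begin{equation}
p(e)=3e\left(1-\tfrac12\sqrt{1-e^2}\right),\qquad \langle e\rangle=1-\frac{3\pi}{32}\approx0.705 .
\label{eq:ecc}
\end{equation}

\subsection{Wide binaries}
\label{sec:wide}

As $E_2\to0^-$ at fixed $L_2$, $T_2$ tends to its parabolic value,
\begin{equation}
T_2\to\frac23\left(\frac{2\mu_2}{\kappa_2}\right)^{1/2}(R+2q_2)\,(R-q_2)_+^{1/2},\qquad q_2=\frac{L_2^2}{2\mu_2\kappa_2}.
\end{equation}
This limit can be taken under the integral over the other variables. To see this, note that for $a>R$ we have $\psi-e\sin\psi\le\psi R/a$ and $2\psi^2/\pi^2\le1-\cos\psi\le R/a$. So $T$ never exceeds the period of an orbit with $a=R$, which scales as $X^{-3/2}$. In addition $kJ\le1$, and $L_1$, $L_2$ and $J$ are $O(X^{-1/2})$. The remaining integrand in $X$ is therefore bounded by a constant times $X^{-9/2}$.

It follows that $\dd F/\dd E_2$ has a finite limit. The limit is positive unless $L_0$ is so large that these states are forbidden. Hence
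\begin{equation}
\frac{\dd N}{\dd a_2}\propto a_2^{-2}\quad(a_2\to\infty),\qquad 1-e_2<\frac{R}{a_2}.
\label{eq:wide}
\end{equation}
The widest binaries are thus far from thermal. Without the compactness condition we would have $T_2=P_2\propto|E_2|^{-3/2}$, and the total flux would diverge. A pericentre criterion alone, which is enough for three bodies, is not enough for four.

\section{The 3+1 Outcome}
\label{sec:31}

Let $m_{\rm a}$ and $m_{\rm b}$ form the inner binary (orbit 1), with $m_{\rm B}=m_{\rm a}+m_{\rm b}$, and let $m_{\rm c}$ be the tertiary (orbit 2). To leading order in $r_1/r_2$, the triple is compact when
\begin{equation}
r_2<R_2\equiv R\left(1+\frac{m_{\rm a}m_{\rm b}}{m_{\rm B}m_{\rm c}}\right)^{1/2}.
\end{equation}
Therefore $T_1=P_1$ and $T_2=T(a_2,e_2;R_2)$. On the same energy domain as before,
\begin{equation}
\dd F_{3+1}=64\pi^5\,k(J)\,P_1\,T(a_2,e_2;R_2)\,\Theta(q_2-\eta a_1)\,\dd\cos i\prod_{j=1,2}\Lambda_j^2\,e_j\,\dd e_j\,\dd E_j .
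\label{eq:31}
\end{equation}

The outer eccentricity is confined to $1-R_2/a_2<e_2<1-\eta a_1/a_2$. The argument of \S\ref{sec:wide} again gives an $a_2^{-2}$ tail. BLS23 found this slope at fixed outer angular momentum by assuming thermal outer eccentricities, an assumption that is not needed here. By Eq.~\ref{eq:K}, the inner eccentricity is exactly thermal at fixed $E_1$, $E_2$ and $L_2$ whenever $|L_0-L_2|\ge\Lambda_1$ and $L_0+L_2+\Lambda_1\le\lambda$.

\subsection{Mutual inclinations}

At fixed energies and eccentricities, the density of $\cos i$ is proportional to $k(J)$, and $J$ increases with $\cos i$. From Eq.~\ref{eq:flux}, $k$ is continuous in $J$, equals $1/\max(L_0,J)$ for $J\le\lambda-L_0$, and otherwise satisfies
\begin{equation}
2L_0k=\left(1+\frac{\lambda-L_0}{J}\right)_+\quad(J\le L_0),\qquad
2L_0k=\left(\frac{\lambda+L_0}{J}-1\right)_+\quad(J\ge L_0).
\end{equation}
If $L_0\le\lambda$, then $k$ never increases with $J$, so any anisotropy favours \emph{retrograde} orbits. If $L_0>\max(\lambda,L_1+L_2)$, then $k$ increases with $J$ wherever it is non-zero, and \emph{prograde} orbits are favoured.

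For $L_0\le L_2-L_1$ and $L_0+L_1+L_2\le\lambda$ we have $k=1/J$. By Eq.~\ref{eq:J}, $J$ is then uniform on $(L_2-L_1,L_2+L_1)$, so
\begin{equation}
p(\cos i)=\frac{L_2}{2\sqrt{L_1^2+L_2^2+2L_1L_2\cos i}},\qquad
\langle\cos i\rangle=-\frac{L_1}{3L_2},\qquad
P(i>90^\circ)=\frac12+\frac{\sqrt{L_1^2+L_2^2}-L_2}{2L_1}.
\label{eq:inc}
\end{equation}
Our stability criterion does not involve $i$, so this excess comes from phase-space geometry alone.

\subsection{Secular evolution}

After it forms, the triple undergoes von Zeipel-Lidov-Kozai oscillations. At quadrupole order, the doubly averaged motion conserves $E_1$, $E_2$, $L_2$ and $J$. It is Hamiltonian in the pair $(L_1,\omega_1)$, with $\omega_1$ measured from the mutual node \citep[e.g.][]{Naoz16}.

By Eq.~\ref{eq:J}, our distribution is a function of these four conserved quantities times $\dd E_1\dd E_2\dd L_2\dd J\,\dd L_1\dd\omega_1$. Liouville's theorem then shows that it is \emph{stationary} under the quadrupole motion. To this order, Eqs~\ref{eq:31} and \ref{eq:inc} describe isolated point-mass triples at any later time.

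\section{The 2+1+1 Outcome}
\label{sec:211}

Here the first escaper leaves a chaotic triple. Eq.~\ref{eq:flux} still applies, because its derivation did not require integrable internal motion. The triple later decays into a binary (orbit 1), with binding energy $x=|E_1|>X$, and a second escaper (orbit 2), with $E_2=x-X$.

Label each trajectory of the triple by its outgoing Kepler elements, including the relative phase $t_1-t_2$ modulo $P_1$. By Liouville's theorem, $\dd\Gamma$ is the flux measure of these labels times the element of time along the trajectory. Integrating $\chi$ over time gives the total time for which that trajectory is compact. Call its average over the angles $\tau$. Then Eq.~\ref{eq:main} holds for the final orbits, with $T_1=P_1$ and $T_2=\tau$.

By assumption (iv), the history of a chaotic triple is independent of how it decays. So $\tau=\tau(X,J)$ for $q_2<\eta a_1$, and $\tau=0$ otherwise. The pericentre condition reads $L_2<\lambda_2$, where
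\begin{equation}
\lambda_2^2=2\mu_2\,\eta a_1\left[\kappa_2+\eta a_1(x-X)\right].
\end{equation}
The joint distribution is therefore
\begin{equation}
\dd F_{2+1+1}=64\pi^5\,J\,k(J)\,\tau(X,J)\,P_1\;\dd X\,\dd x\,\dd J\,\dd L_1\,\dd L_2 ,
\label{eq:211}
\end{equation}
on the domain $|E_0|<X<x$, $L_1<\Lambda_1$, $L_2<\lambda_2$, $|L_1-L_2|<J<L_1+L_2$. In particular $J<\Lambda_1+\lambda_2\le Cx^{-1/2}$ for a constant $C$.

The density does not depend on $L_1$ or $L_2$. Integrating over them gives the area of a rectangle cut by the three triangle inequalities,
\begin{equation}
A=\tfrac12(\Lambda_1+\lambda_2-J)_+^2+\tfrac12\left(|\Lambda_1-\lambda_2|-J\right)_+^2-(\Lambda_1-J)_+^2-(\lambda_2-J)_+^2 .
\end{equation}
The binding energy of the surviving binary is then distributed as
\begin{equation}
\frac{\dd F_{2+1+1}}{\dd x}=64\pi^5P_1\int_{|E_0|}^x\dd X\int\dd J\;J\,k\,\tau A .
\label{eq:Fx}
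\end{equation}

\subsection{The time spent compact}

The function $\tau$ is not adjustable. Let $\sigma_{\rm ch}(X,J)\,\dd X\,\dd^3J$ be the volume of compact chaotic triples. Summing over all their decays must return this volume, so
\begin{equation}
\tau(X,J)=\frac{J\,\sigma_{\rm ch}(X,J)}{8\pi^3\sum\int_X^\infty P_1A\,\dd x},
\label{eq:tau}
\end{equation}
where the sum runs over the three choices of second escaper.\footnote{If $J$ is so large that the denominator vanishes, the triple cannot decay and belongs with the 3+1 outcome. For equal masses and $\eta=3$ this requires $J>\frac52G(m^5/X)^{1/2}$. It affects only a thin sliver of hierarchical states next to the stability boundary, and we do not reassign it.}

We have $\sigma_{\rm ch}=\sigma_{\rm all}-\sigma_{\rm reg}$, the difference between all compact triples and the regular ones. Let $U=\sum Gm_im_j/r_{ij}$, and let $\mathsf I$ be the inertia tensor of the triple. Fixing $\vec J$ fixes the three rotational momenta, with Jacobian $(\det\mathsf I)^{-1/2}$. Integrating over the other three momenta gives \citep[cf.][eq.~2.31]{Kol21}
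\begin{equation}
\sigma_{\rm all}=4\pi(\mu_1\mu_2)^{3/2}\int_{s<R}\dd^3r_1\,\dd^3r_2\left[\frac{\big(2U-2X-\vec J\cdot\mathsf I^{-1}\vec J\,\big)_+}{\det\mathsf I}\right]^{1/2}.
\label{eq:sall}
\end{equation}
For the regular states, Eq.~\ref{eq:kep} gives
\begin{equation}
\sigma_{\rm reg}=\frac{8\pi^3}{J}\sum\int P_1T_2\,\Theta(q_2-\eta a_1)\,\dd E_1\,\dd L_1\,\dd L_2 .
\end{equation}
Here $E_2=-X-E_1$ may have either sign, $T_2$ is the time per passage with $r_2<R_2$, and $L_1,L_2,J$ form a triangle. The Kepler approximation is used only for the regular states; the strongly interacting ones are counted with the exact potential. A related subtraction defines the regularized three-body volume of \citet{Dandekar22} and \citet{DK25}.

\subsection{The hard tail}
\label{sec:tail}

The tail of Eq.~\ref{eq:Fx} can be found without using the details of the second decay. Let $\nu(x;X,J)\,\dd x\,\dd X\,\dd^3J$ be the volume of compact chaotic triples that leave a binary of binding energy $x$. By scaling, $\int\nu\,\dd^3J=X^{-5}\phi(X/x)$ for some function $\phi$. We need only two properties:
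\begin{equation}
\nu=0\ \text{ for }J>Cx^{-1/2},\qquad \phi(y)\sim\phi_0\,y^{n_3}\ \text{ as }y\to0 .
\label{eq:hyp}
\end{equation}
Thus $n_3$ is the index of the \emph{three-body} tail, averaged over angular momentum.

For Eq.~\ref{eq:211} we have $\int JA\,\dd J=\Lambda_1^2\lambda_2^2/2$, which falls as $x^{-2}$, and $P_1\propto x^{-3/2}$. Since $\tau$ has a finite limit as $J\to0$, this gives $n_3=7/2$. The law of \citet{Heggie75}, which BLS23 use, has $n_3=9/2$. The following argument covers either value.

From Eq.~\ref{eq:flux},
\begin{equation}
\frac{\dd F_{2+1+1}}{\dd x}=2\pi\int_{|E_0|}^x\dd X\int k\,\nu\,\dd^3J .
\end{equation}
Let $L_0>0$, and take $x$ so large that $Cx^{-1/2}<L_0/2$. Then $k\nu$ vanishes unless $\lambda(X)>L_0/2$, which confines $X$ to a bounded interval independent of $x$. On this interval $x^{n_3}\int k\nu\,\dd^3J$ is uniformly bounded for large $x$, because $k\le1/L_0$. For each $X$ with $\lambda\ne L_0$, we have $k=\Theta(\lambda-L_0)/L_0$ on the whole support of $\nu$ once $Cx^{-1/2}<|\lambda-L_0|$. Dominated convergence gives
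\begin{equation}
\frac{\dd F_{2+1+1}}{\dd x}\sim\frac{2\pi\phi_0}{L_0}\,x^{-n_3}\int_{|E_0|}^\infty\Theta\big(\lambda(X)-L_0\big)\,X^{n_3-5}\,\dd X\qquad(x\to\infty).
\label{eq:tail}
\end{equation}

For every $0<L_0<\max_X\lambda$, the tail is a pure power law with the \emph{same} index $n_3$. For $L_0>\max_X\lambda$ there is no tail. The reason is that the first escaper can carry off all of $\vec L_0$, leaving a triple with $J\approx0$ that is free to make a very hard binary.

BLS23 instead obtained $x^{-n}\ln(x/|E_0|)$, and expected $n$ to grow with $L_0$. Their logarithm comes from allowing $X$ to range all the way up to $x$. At fixed $L_0>0$, angular momentum conservation forbids this.

\section{Branching Ratios}
\label{sec:br}

BLS23 proposed to find the three fractions $f_c$ from their normalization and the conservation of the ensemble's energy and angular momentum. This cannot determine them. Every encounter conserves $E_0$ and $\vec L_0$ separately, so each of those equations reduces to $\sum f_c=1$.

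In our solution all outcomes share one normalization, and
\begin{equation}
f_c(E_0,L_0)=\frac{F_c}{F_{2+2}+F_{3+1}+F_{2+1+1}},\qquad
F_c=2\pi\sum V_c\int_{|E_0|}^\infty X^{-4}\langle k\rangle_c\,\dd X .
\label{eq:br}
\end{equation}
The sum runs over the three pairings or the four choices of first escaper. For given masses, $f_c$ depends only on $L_0^2|E_0|$. In the averaged ensemble, integrating Eq.~\ref{eq:avg} gives
\begin{equation}
\bar F_c\propto\sum\mu_{\rm s}\kappa_{\rm s}\left(1+\frac{\gamma}{5}\right)V_c .
\end{equation}

We now evaluate this for equal masses, in units $G=m=X=1$, so that $R=3\alpha$ and $R_2=\sqrt{3/2}\,R$. A single escaper has $\mu_{\rm s}\kappa_{\rm s}=9/4$ and $\gamma=\alpha$. Two binaries have $\mu_{\rm s}\kappa_{\rm s}=4$ and $\gamma=3\alpha/4$. Hence
\begin{equation}
f_{2+1+1}:f_{3+1}:f_{2+2}=9\left(1+\frac{\alpha}{5}\right)V_{\rm ch}\;:\;9\left(1+\frac{\alpha}{5}\right)V_{\rm st}\;:\;12\left(1+\frac{3\alpha}{20}\right)V_{2+2}.
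\label{eq:ratio}
\end{equation}
Here $V_{\rm ch}=V_{\rm all}-V_{\rm st}-V_{\rm fly}$, where $V_{\rm st}$ and $V_{\rm fly}$ are the regular volumes with $E_2<0$ and $E_2>0$.

\subsection{All compact triples}

Use the mass-weighted Jacobi vector $\vec\rho\in\mathbb R^6$, for which $|\vec\rho\,|=s$. The momentum integral at fixed energy is $4\pi^3(U-1)_+^2$. The power-mean inequality gives $U\ge3/s$, so $U>1$ throughout $s<R$ if $\alpha\le1$.

Write $U=u/s$. On the unit five-sphere, whose area is $\pi^3$, we have $u=2^{-1/2}\sum_{l=1}^3|\vec\xi_l|^{-1}$, where the $\vec\xi_l$ are the mass-weighted pair separations. Each $|\vec\xi_l|=\sin\beta$ has density $(16/\pi)\sin^2\beta\cos^2\beta$ on $0<\beta<\pi/2$. So $\langle|\vec\xi_l|^{-1}\rangle=16/(3\pi)$ and $\langle|\vec\xi_l|^{-2}\rangle=4$.

For the cross terms, let $\vec\rho$ be a standard Gaussian, so that two pair vectors have correlation $\pm1/2$. Using $1/|\vec\xi|=(2/\pi)^{1/2}\int_0^\infty{\rm e}^{-v^2\xi^2/2}\dd v$,
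\begin{equation}
{\rm E}\,\frac{1}{|\vec\xi_1||\vec\xi_2|}=\frac2\pi\int_0^\infty\!\!\int_0^\infty\frac{\dd v\,\dd w}{(1+v^2+w^2+\frac34v^2w^2)^{3/2}}
=\frac2\pi\int_0^\infty\frac{\dd v}{(1+v^2)(1+\frac34v^2)^{1/2}}=\frac23 .
\end{equation}
Dividing by ${\rm E}\,\rho^{-2}=1/4$ gives the spherical average $8/3$. Therefore $\langle u\rangle=8\sqrt2/\pi$ and $\langle u^2\rangle=14$. The radial integral then gives
\begin{equation}
V_{\rm all}=4\pi^6R^4\left(\frac72-\frac{16\sqrt2}{5\pi}R+\frac{R^2}{6}\right)\qquad(\alpha\le1),
\end{equation}
which is $690.6\,\pi^5$ for $R=3$.

\subsection{Regular triples and pairs of binaries}

Integrating over the direction of the momentum, the volume per unit energy of Kepler states with $q>q_0$ and $r<r_0$ is
\begin{equation}
g=16\pi^2\mu\sqrt{2\mu}\int_{q_0}^{r_0}r\left\{(r-q_0)\left[\kappa+E\,(r+q_0)\right]\right\}_+^{1/2}\dd r .
\label{eq:g}
\end{equation}
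For a binary of binding energy $y$, with $\mu=1/2$, $\kappa=1$, $q_0=0$ and $r_0=R$, this becomes
\begin{equation}
g_{\rm B}(y)=\frac{\pi^3\,b(y)}{2y^{5/2}},\qquad
b=\frac1\pi\left(2\theta-\frac{\sin2\theta}{2}-\frac{\sin4\theta}{2}+\frac{\sin6\theta}{6}\right),\qquad \sin^2\theta=\min(1,Ry).
\end{equation}
For $R=3$,
\begin{equation}
V_{2+2}=\int_0^1g_{\rm B}(y)\,g_{\rm B}(1-y)\,\dd y=\frac{\pi^6}{2}\int_0^{1/2}\frac{b(y)\,\dd y}{[y(1-y)]^{5/2}}=\frac{\pi^6}{2}(13.16+5.89)=29.9\,\pi^5 .
\end{equation}
The two terms come from $y<1/3$ and $y>1/3$.

In a regular triple, the inner binary contributes $\pi^3/(2x^{5/2})$. The outer orbit contributes Eq.~\ref{eq:g} with $\mu=2/3$, $\kappa=2$, $E=x-1$, $q_0=\eta/(2x)$ and $r_0=R_2$. We sum over the three inner pairs and change variable from $x$ to $q=\eta/(2x)$:
\begin{gather}
V_{\rm fly}=D\int_0^{\eta/2}h\,\dd q,\qquad V_{\rm st}=D\int_{\eta/2}^{\eta/2+1}h\,\dd q,\qquad D=\frac{32\pi^5}{\sqrt3}\left(\frac2\eta\right)^{3/2},\\
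h(q)=\int_q^{R_2}r\left\{(r-q)\left[2q+\left(\frac\eta2-q\right)(r+q)\right]\right\}_+^{1/2}\dd r .
\end{gather}
The integral for $h$ is elementary. For $\alpha=1$ and $\eta=3$ its values are
\begin{center}
\begin{tabular}{c|ccccccccccc}
$q$ & 0 & 0.375 & 0.75 & 1.125 & 1.5 & 1.75 & 2 & 2.125 & 2.25 & 2.375 & 2.5\\ \hline
$h$ & 20.25 & 19.12 & 16.91 & 13.90 & 10.38 & 7.86 & 5.24 & 3.86 & 2.24 & 0.46 & 0
\end{tabular}
\end{center}
Simpson's rule gives $24.57$ and $5.05$ for the two integrals, and $D=10.06\,\pi^5$. So $V_{\rm fly}=247\,\pi^5$, $V_{\rm st}=50.8\,\pi^5$ and $V_{\rm ch}=393\,\pi^5$. Eq.~\ref{eq:ratio} then yields
\begin{equation}
f_{2+1+1}=0.815,\qquad f_{3+1}=0.105,\qquad f_{2+2}=0.079 .
\label{eq:f}
\end{equation}
Table~\ref{tab:br} shows the effect of changing $\eta$ or $\alpha$.

\begin{table}
\centering
\caption{Compact volumes, in units of $\pi^5$, and branching ratios for equal masses in the averaged ensemble.}
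\label{tab:br}
\begin{tabular}{cc|cccc|ccc}
\hline
$\alpha$ & $\eta$ & $V_{\rm all}$ & $V_{\rm fly}$ & $V_{\rm st}$ & $V_{2+2}$ & $f_{2+1+1}$ & $f_{3+1}$ & $f_{2+2}$\\
\hline
1 & 3 & 691 & 247 & 51 & 30 & 0.82 & 0.11 & 0.08\\
1 & 3.5 & 691 & 238 & 37 & 30 & 0.85 & 0.08 & 0.08\\
5/6 & 3 & 462 & 141 & 26 & 23 & 0.84 & 0.07 & 0.08\\
\hline
\end{tabular}
\end{table}

\section{Comparison with Published Experiments}
\label{sec:res}

We have run no new simulations. L16 and BLS23 report head-on encounters of identical circular binaries falling from rest, which have $L_0\le\sqrt2$ in units $G=m=|E_0|=1$. This is not the averaged ensemble, so the first two comparisons below are consistency checks rather than precise tests.

\emph{Branching ratios.} L16 find that 2+1+1 makes up about 80--85 per cent of outcomes. At low virial ratio, 3+1 and 2+2 each make up about 10 per cent. BLS23 find that 2+2 is the rarest outcome. Eq.~\ref{eq:f} agrees with these statements, although Table~\ref{tab:br} shows that the order of the two minor outcomes depends on $\alpha$ and $\eta$.

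\emph{Escape energies.} For a single escaper and $\alpha=1$, Eq.~\ref{eq:avg} becomes
\begin{equation}
p(z)=\tfrac{10}{3}z^3(2-z),\qquad P(<z)=\tfrac13\left(5z^4-2z^5\right).
\end{equation}
The fitted law with $n=9/2$ has $P(<z)=z^{7/2}$. Both distributions have mean $7/9$, and their cumulative forms differ by less than $0.01$ for all $z$. At small fixed $L_0$, however, our index lies between $7/2$ and $4$ below the cut-off, which is shallower than the fit.

\emph{The binary energy index.} From a three-body fitting formula, BLS23 expected angular momentum to steepen their distributions to $n\approx5.6$. They found that the averaged three-body value, $4.5$, worked better. For the 2+1+1 tail, Eq.~\ref{eq:tail} predicts that no steepening occurs, since $\sqrt2<\max_X\lambda=\sqrt{27/2}$.

\emph{Orbital elements.} BLS23 find nearly thermal eccentricities. Eq.~\ref{eq:ecc} shows that for similar compact binaries the departure is small even at $L_0=0$. They also find that their power law fails for the wider 2+2 binary, whose binding energy typically lies below $|E_0|$. Eq.~\ref{eq:22} covers that range and is normalizable there.

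\section{Discussion}
\label{sec:disc}

The main limitation is the sharp absorption criterion. The true absorptivity varies smoothly, and for three bodies it has been measured \citep{Manwadkar24}. A sharp criterion probably overweights fast escapers, which would explain why some of our indices are shallower than $9/2$.

The solution can accept a better input. If $\Theta(\lambda-L_{\rm s})$ is replaced by an absorptivity $\mathcal A(X,L_{\rm s})$, Eq.~\ref{eq:main} holds with
\begin{equation}
k=\frac{1}{2L_0J}\int_{|L_0-J|}^{L_0+J}\mathcal A(X,L_{\rm s})\,\dd L_{\rm s}.
\end{equation}
In particular, consider an extra factor that depends only on $z$ and is common to all outcomes. It leaves every distribution at fixed $X$ unchanged. In Eq.~\ref{eq:ratio} it only replaces $1+\gamma/5$ by $1+\gamma w$, for some $0\le w\le1$. For the fiducial constants, any such factor therefore keeps $f_{2+2}$ between $0.073$ and $0.083$, and does not change $f_{3+1}/f_{2+1+1}$.

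We have neglected direct break-up into three fragments, and the decay of a triple while the fourth star is on a long bound excursion. As an indication of the first effect, counting all of $V_{\rm fly}$ as 2+1+1 would change Eq.~\ref{eq:f} to $0.88$, $0.07$ and $0.05$.

Realistic stability boundaries depend on $e_2$ and $i$ \citep{MA01}, and can be substituted for the step function in Eq.~\ref{eq:31}. They would remove the widest outer orbits and add to the retrograde excess. Finally, assumption (i) excludes prompt exchanges, which dominate when the initial binaries have very different sizes. It is also likely to fail for extreme mass ratios.

The predictions at fixed angular momentum, notably Eqs~\ref{eq:wide}, \ref{eq:inc}, \ref{eq:tail} and \ref{eq:br}, remain to be tested directly against long-lived encounters binned in $L_0$.

\section{Conclusions}
\label{sec:conc}

Under the assumptions of \S\ref{sec:ass}, we have replaced the ansatz-based description of chaotic four-body encounters by a derived solution that conserves energy and angular momentum. Our main findings are these.

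\begin{itemize}
\item One distribution, Eq.~\ref{eq:main}, describes all three outcomes. They differ only in their domains and in the time for which the fragments are compact.

\item The branching ratios follow for general masses and any angular momentum (Eq.~\ref{eq:br}). For equal masses in the averaged ensemble they are 0.815, 0.105 and 0.079 for 2+1+1, 3+1 and 2+2.

\item In the same ensemble, the escape-energy distribution is almost identical to the $n=9/2$ law that was previously fitted.

\item Wide 2+2 binaries have an $a^{-2}$ distribution and bounded pericentres. Compact binaries are exactly thermal over an explicit range of $L_0$.

\item Stable triples favour retrograde orbits at low $L_0$ and prograde orbits at high $L_0$. Their distribution is unchanged by quadrupole secular evolution.

\item For $0<L_0<\max_X\lambda$, the hard tail of the 2+1+1 binary has the averaged three-body index, with no logarithmic factor.
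\end{itemize}

\end{document}
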